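\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{The isomorphism problem\\ for locally simple Lie algebras}
\author{Claude}
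\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider direct limits of chains of finite-dimensional simple complex Lie algebras. Baranov and Zhilinskii classified these limits for diagonal embeddings, and the general case has remained open. We prove that in general the isomorphism relation is Borel complete: it is exactly as complicated as isomorphism of countable graphs, and in particular it is not Borel. To each countably infinite linear order we attach a limit of special linear Lie algebras which depends only on the order type, and we recover the order from the conjugacy classes of elements of order $3$, $7$ and $21$ in the corresponding ind-group. The construction also applies to compact and split forms, and it can be carried out within a family of mutually embeddable algebras.
\end{abstract}

\section{Introduction}

Any two unital homomorphisms from one complex matrix algebra to another are conjugate. This is the Skolem--Noether Theorem, and it makes direct limits of matrix algebras easy to classify. A unital limit is determined by one Steinitz number \cite{Glimm}, and a nonunital limit needs only one further real parameter \cite{Dixmier}. The embeddings of one simple Lie algebra into another still fall into finitely many conjugacy classes. There are many more of them, however, because every nontrivial representation provides one.

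A direct limit of a chain $\g_1\subsetneq\g_2\subsetneq\ldots$ of finite-dimensional simple Lie algebras is called \emph{locally simple}. These are basic examples of the simple locally finite Lie algebras studied in \cite{BahturinStrade}. Finitary simple Lie algebras were classified in \cite{Baranov}, and split ones in \cite{NeebStumme}. Baranov and Zhilinskii \cite{BaranovZhilinskii} classified the limits of \emph{diagonal} chains, in which the natural $\g_{n+1}$-module is a sum of natural, conatural and trivial $\g_n$-modules. Their criterion consists of explicit conditions on a few Steinitz numbers and real parameters. For embeddings between such limits see \cite{Markouski}. Ideals in the enveloping algebra of an arbitrary locally simple Lie algebra were studied by Penkov and Petukhov, who also point out that no classification is known beyond the diagonal case \cite[Section~2]{PenkovPetukhov}.

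In this paper we settle the general classification problem in the negative, and determine its exact complexity in the sense of Friedman and Stanley \cite{FriedmanStanley}. The closest earlier result is the theorem of Camerlo and Gao \cite{CamerloGao} that isomorphism of approximately finite-dimensional $C^*$-algebras is Borel complete. There the terms of the chain are semisimple, and the information is stored in their simple summands. In our setting every term has only one summand.

Our main result is a construction $I\mapsto\g(I)=\varinjlim\fsl_{N_n}(\C)$, defined for countably infinite linear orders $I$, such that
\[
\g(I)\cong\g(I')\iff I\cong I'.
\]
The information is stored in the maps
\[
\{\text{conjugacy classes of }\PGL_{N_n}\}\to\{\text{conjugacy classes of }\PGL_{N_{n+1}}\}.
\]
We prescribe which classes of order $3$, $7$ and $21$ stay distinct under these maps and which ones merge. The difficulty is to do this so that the limit does not depend on the enumeration of $I$, which requires a large supply of commutative squares of embeddings. We obtain them from different representations $V$ that have the same $V\otimes V^*$. The construction answers the following questions.
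\begin{enumerate}
\item Is isomorphism of two limits a Borel condition on the two chains? It is not, so no criterion of the kind given in \cite{BaranovZhilinskii} covers all locally simple Lie algebras.
\item How complicated is the isomorphism relation? It is Borel bireducible with isomorphism of countable graphs.
\item Does it become simpler if one fixes all the $\g_n$-modules $\g_m$, $n<m$, and considers only mutually embeddable algebras? It does not.
\end{enumerate}

Our argument needs representations which are not self-dual. It therefore leaves open the complexity of isomorphism for the smaller classes of limits of orthogonal algebras and of symplectic algebras.

\section{Background}

We first fix notation for characters of projective linear groups. We then recall how chains are compared, and how the complexity of a classification problem is measured. The ground field is $\C$ unless stated otherwise.

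\subsection{Finite-dimensional case}

Let $N\geq2$. A \emph{character} of $\PGL_N=\PGL_N(\C)$ means the character of a finite-dimensional rational representation, never a virtual one. It is \emph{nontrivial} if it is not constant. Denote by $R_N$ the $\Q$-span of the characters. Restriction to the diagonal torus identifies $R_N$ with $\Q[\Lambda]^{S_N}$, where $\Lambda$ is the root lattice. So $R_N$ is a finitely generated $\Q$-algebra, and its homomorphisms to $\C$ are the evaluations at semisimple conjugacy classes.

For $f\in R_N$ and $k\in\Z$ put $(\psi^kf)(g)=f(g^k)$ and $\bar f=\psi^{-1}f$. Each $\psi^k$ is an endomorphism of the algebra $R_N$. On the compact subgroup $\PU(N)$, and hence on all elements of finite order, $\bar f$ is the complex conjugate of $f$.

Let $u_N$ be the character of $\End(\C^N)$, and let $B_N\subset R_N$ be the subalgebra generated by all $\psi^ku_N$, $k\geq1$. By Newton's identities, $B_N$ is generated by the characters of the exterior powers of $\End(\C^N)$, so it is Noetherian. It is stable under all $\psi^k$, and $\bar b=b$ for $b\in B_N$.

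Let $d$ be a nontrivial character of $\PGL_M$ of degree $d(1)=N$. The corresponding representation gives a homomorphism
\[
\PGL_M\to\GL_N\to\PGL_N,
\]
which is well defined up to conjugation, and is injective because $\PGL_M$ is simple. We call it, as well as its differential $\fsl_M\to\fsl_N$, the \emph{embedding with character} $d$. We write $d_*$ for the induced map on conjugacy classes, and $d^*\colon R_N\to R_M$ for the pullback. The map $d^*$ commutes with all $\psi^k$. If $e$ is a nontrivial character of $\PGL_N$, then the composite of the embeddings with characters $d$ and $e$ is the embedding with character $d^*e$.

\begin{lemma}\label{lem:finite}
\textup{i)} $R_N$ is a finitely generated $B_N$-module.\\
\textup{ii)} For $d$ as above, the restriction of $d^*$ to $B_N$ depends only on $d\bar d$, and it makes $R_M$ a finitely generated $B_N$-module.
\end{lemma}

\begin{proof}
We start with ii). The first claim follows from $d^*\psi^ku_N=\psi^k(d\bar d)$. Let $V$ be the representation with character $d$. The monic polynomial $\prod_\mu(t-\mu)$, where $\mu\in\Q[\Lambda]$ runs over the weights of $\End V$ with multiplicity, has coefficients in $d^*B_N$. Since $\fsl_M$ embeds in $\End V$, every root of $\fsl_M$ is among these weights. The roots generate the algebra $\Q[\Lambda]$. Hence $\Q[\Lambda]$ is a finitely generated module over the Noetherian ring $d^*B_N$, and so is its submodule $R_M$. The same argument with the weights of $\End(\C^N)$ proves i).
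\end{proof}

\begin{definition}
Two characters $d$, $d'$ are \emph{homometric} if $d\bar d=d'\bar{d'}$.
\end{definition}

\begin{example}
Homometric characters have the same degree. For any two characters $x$ and $y$, the characters $xy$ and $x\bar y$ are homometric. Replacing a factor by its conjugate is the classical way to produce different multisets with the same differences, see \cite{RosenblattSeymour}, and we borrow the term from there.
\end{example}

\subsection{Locally simple Lie algebras and their ind-groups}

Fix one finite-dimensional simple Lie algebra of each type, together with a Chevalley basis. Two embeddings $\g_1\to\g_2$ are \emph{conjugate} if they differ by an inner automorphism of $\g_2$. Since $H^1(\g_1,\g_2)=0$, each conjugacy class is open in the variety of homomorphisms $\g_1\to\g_2$, see \cite{NijenhuisRichardson}. Hence there are finitely many classes, and each contains an embedding defined over $\overline\Q$. Every inner automorphism of $\g_1$ extends to an inner automorphism of $\g_2$, so conjugacy classes of embeddings can be composed.

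A \emph{chain} is a sequence of proper embeddings $\varphi_n\colon\g_n\to\g_{n+1}$, $n\geq1$, between these algebras. A \emph{subchain} is obtained by keeping infinitely many terms and composing the maps between them. The \emph{code} of a chain is the sequence of the conjugacy classes of the $\varphi_n$. The codes form a closed subset $\cL$ of a countable power of a countable discrete set, so $\cL$ is a Polish space. The next lemma is the intertwining argument of Bratteli \cite{Bratteli} and Elliott \cite{Elliott}.

\begin{lemma}\label{lem:chains}
\textup{i)} Chains with the same code have isomorphic limits.\\
\textup{ii)} Two chains have isomorphic limits if and only if there is a third chain whose subchain of odd terms has the same code as a subchain of the first, and whose subchain of even terms has the same code as a subchain of the second.
\end{lemma}

\begin{proof}
i) Let $(\varphi_n)$ and $(\varphi_n')$ be the chains, and put $h_1=\mathrm{id}$. If $h_n$ is an inner automorphism of $\g_n$, then $\varphi_n'h_n$ is conjugate to $\varphi_n'$, hence to $\varphi_n$. So there is an inner automorphism $h_{n+1}$ with $h_{n+1}\varphi_n=\varphi_n'h_n$. The $h_n$ define an isomorphism of the limits.

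ii) Passing to a subchain does not change the limit, so the condition is sufficient by i). Conversely, identify the two limits. Each term of either chain is then properly contained in a term of the other, and we can interleave them.
\end{proof}

Our chains will come from chains of groups $G_n=\PGL_{N_n}$, with embeddings given by nontrivial characters. In this case the Lie algebra $\g=\bigcup\fsl_{N_n}$ comes with the ind-group $G=\bigcup G_n$.

\begin{lemma}\label{lem:group}
The Lie algebra $\g$ determines the abstract group $G$ up to isomorphism.
\end{lemma}

\begin{proof}
The adjoint action of $G$ on $\g$ is faithful. For $x\in\fsl_{N_n}$, the operator $\ad x$ is locally nilpotent on $\g$ if and only if $x$ is a nilpotent matrix, and then $\exp\ad x=\Ad\exp x$. Each $G_n$ is generated by its unipotent elements. So $\Ad G$ is the group generated by the automorphisms $\exp\ad x$, where $x\in\g$ and $\ad x$ is locally nilpotent.
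\end{proof}

\subsection{Borel reducibility}

Let $E$ and $E'$ be equivalence relations on Polish spaces $Y$ and $Y'$. Then $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $f\colon Y\to Y'$ such that $x\mathrel{E}y$ if and only if $f(x)\mathrel{E'}f(y)$. We call $E$ \emph{Borel complete} if $E$ and isomorphism of countable graphs are Borel reducible to each other. Denote by $\LO$ the space of linear orders on the set $\Z_{>0}$. For the following facts see \cite{FriedmanStanley} and \cite[Chapter~13]{Gao}.

\begin{theorem}\label{thm:FS}
\textup{i)} Isomorphism of countable structures in any countable language is Borel reducible to isomorphism of countable graphs.\\
\textup{ii)} Isomorphism on $\LO$ is Borel complete.\\
\textup{iii)} A Borel complete relation on $Y$ is not a Borel subset of $Y\times Y$.
\end{theorem}

Call two codes \emph{isomorphic} if the corresponding limits are isomorphic.

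\begin{proposition}\label{prop:upper}
Isomorphism on $\cL$ is Borel reducible to isomorphism of countable graphs.
\end{proposition}

\begin{proof}
Choose a representative over $\overline\Q$ in each conjugacy class of embeddings. This assigns to a code, in a Borel way, a Lie algebra over $\overline\Q$, which is a countable structure in a countable language. By the Nullstellensatz, two embeddings defined over $\overline\Q$ are conjugate over $\C$ if and only if they are conjugate over $\overline\Q$. Lemma~\ref{lem:chains} holds over $\overline\Q$ with the same proof, so its criterion ii) is the same over both fields. Thus two codes are isomorphic if and only if their Lie algebras over $\overline\Q$ are. Now apply Theorem~\ref{thm:FS}~i).
\end{proof}

\section{Homometric characters}

The aim of this section is to complete pairs of homometric embeddings to commutative squares. The new embeddings will again be homometric, so that the procedure can be repeated, and we will control their effect on finitely many conjugacy classes.

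Let $\Sigma_N$ be the finite nonempty set of conjugacy classes of elements of order $3$, $7$ or $21$ in $\PGL_N$. Let $K\subset\C$ be the field generated by the $21$st roots of unity. For $k$ prime to $21$, let $\sigma_k$ be the automorphism of $K$ which raises these roots of unity to the $k$th power. A function $\phi\colon\Sigma_N\to K$ is \emph{equivariant} if $\phi(w^k)=\sigma_k\phi(w)$ for all such $k$. The restriction to $\Sigma_N$ of any element of $R_N$ is equivariant.

\begin{lemma}\label{lem:P}
Given finitely many irreducible characters of $\PGL_N$, there is a character $P\in B_N$ which contains each of them and vanishes on $\Sigma_N$.
\end{lemma}

\begin{proof}
Write $u=u_N$. If $g\in\PU(N)$ is represented by a unitary matrix $\tilde g$, then $u(g)=|\tr\tilde g|^2$. So $0\leq u(g)\leq N^2$, and $u(g)=N^2$ only for $g=1$. The set $Z=u(\Sigma_N)$ is a finite Galois-stable set of algebraic integers in $[0,N^2)$. Choose $\theta$ with $\max Z<\theta<N^2$.

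Let $s_k\in\Z[t]$ be the remainder of $t^k$ modulo $\prod_{z\in Z}(t-z)$, and put $P_k=u^k-s_k(u)$. Then $P_k$ is an integral combination of characters, lies in $B_N$, and vanishes on $\Sigma_N$. By Lagrange interpolation, the coefficients of $s_k$ are $O(\theta^k)$. Since $\deg s_k<|Z|$, the elements $s_k(u)$ involve only a fixed finite set of irreducible characters, and their multiplicities are $O(\theta^k)$.

On the other hand, the probability measures on $\PU(N)$ proportional to $u^k\,dg$ converge weakly to the point mass at $1$, and $\theta^{-k}\int u^k\,dg\to\infty$. The multiplicity of a fixed irreducible character $\chi$ in $u^k$ is therefore
\[
\int u^k\bar\chi\,dg=(\chi(1)+o(1))\int u^k\,dg,
\]
which grows faster than $\theta^k$. So we can take $P=P_k$ for large $k$.
\end{proof}

Let $\fa\subset B_N$ be the ideal of elements vanishing on $\Sigma_N$. We note that
\begin{equation}\label{eq:zeros}
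\text{a semisimple class on which $\fa$ vanishes belongs to $\Sigma_N$.}
\end{equation}
Indeed, $\fa$ contains $\psi^{21k}u_N-N^2$ for all $k\geq1$. If these functions vanish at a semisimple element $g$, then all eigenvalues of $g^{21}$ on $\End(\C^N)$ equal $1$, so $g^{21}=1$. By Lemma~\ref{lem:P}, $\fa$ also contains a nonzero character, so $g\neq1$.

Now fix a finite set $J$ and a finite, possibly empty, set $D$ of \emph{constraints}. A constraint is a quadruple $(j,d;j',d')$, where $j,j'\in J$ and $d,d'$ are homometric nontrivial characters of degree $N$ of a fixed group $\PGL_M$. A family $(f_j)_{j\in J}$ in $R_N$ \emph{satisfies} $D$ if
\[
d^*f_j=d'^*f_{j'}\qquad\text{for all }(j,d;j',d')\in D.
\]
Similarly, a family $(\phi_j)_{j\in J}$ of functions on $\Sigma_N$ satisfies $D$ if $\phi_j(d_*w)=\phi_{j'}(d'_*w)$ for all constraints and all $w\in\Sigma_M$.

The next lemma is a form of the standard fact that a finite equivalence relation has a geometric quotient as soon as it admits an invariant finite morphism; compare \cite{Kollar}. We give a direct proof.

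\begin{lemma}\label{lem:interpolation}
A family $(\phi_j)$ of equivariant functions on $\Sigma_N$ which satisfies $D$ is the restriction of a family $(f_j)$ in $R_N$ which satisfies $D$.
\end{lemma}

\begin{proof}
We first allow complex coefficients. Put
\[
B=B_N\otimes\C,\qquad A=(R_N\otimes\C)^J,\qquad A'=(R_M\otimes\C)^D.
\]
Define algebra homomorphisms $\alpha,\beta\colon A\to A'$ whose components at $(j,d;j',d')$ send $(f_j)$ to $d^*f_j$ and to $d'^*f_{j'}$ respectively. By Lemma~\ref{lem:finite}, $\alpha$ and $\beta$ agree on the diagonally embedded subalgebra $B$, and both $A$ and $A'$ are finitely generated $B$-modules. Thus $\alpha-\beta$ is $B$-linear. Denote its kernel by $C$.

By \eqref{eq:zeros}, for each $k\geq1$ the algebra $A/\fa^kA$ has $J\times\Sigma_N$ as its set of points. Since embeddings preserve the orders of elements, $A'/\fa^kA'$ has $D\times\Sigma_M$ as its set of points. In particular, both algebras are finite dimensional. Every function on the points of a finite-dimensional commutative $\C$-algebra is represented by exactly one element of the linear span of its idempotents, and algebra homomorphisms map this span into the corresponding span.

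Let $a_k\in A/\fa^kA$ be the element representing $(\phi_j)$ in this way. By uniqueness, the $a_k$ are compatible, and $\alpha(a_k)=\beta(a_k)$ because $(\phi_j)$ satisfies $D$. So they define an element $a$ of the $\fa$-adic completion $\widehat A$ which is killed by $\alpha-\beta$. Completion is exact on finitely generated modules over a Noetherian ring \cite[Proposition~10.12]{AtiyahMacdonald}. Hence $a\in\widehat C$. Choose an element of $C$ with the same image in $C/\fa C$ as $a$. Its image in $A/\fa A$ is $a_1$, so its restriction to $J\times\Sigma_N$ is $(\phi_j)$.

It remains to descend to $\Q$. As $\alpha-\beta$ is defined over $\Q$, we have found families $(f_j^{\nu})$ in $R_N$ satisfying $D$, and numbers $c_\nu\in\C$, such that
\[
\phi_j(w)=\sum\nolimits_\nu c_\nu f_j^{\nu}(w)\qquad\text{for all }j\in J,\ w\in\Sigma_N.
\]
This linear system for the $c_\nu$ has coefficients in $K$, so it has a solution in $K$. By equivariance, each $\sigma_k$ maps solutions to solutions. Averaging over the Galois group gives a solution in $\Q$.
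\end{proof}

We now turn the functions $f_j$ into homometric characters.

\begin{theorem}\label{thm:homometric}
Let $(\phi_j)_{j\in J}$ be a family of equivariant functions on $\Sigma_N$ which satisfies $D$ and takes values of absolute value $1$. Then there are a positive integer $c$ and nontrivial characters $e_j$ of $\PGL_N$ such that\\
\textup{i)} $e_j\bar e_j$ lies in $B_N$ and does not depend on $j$\textup;\\
\textup{ii)} the family $(e_j)$ satisfies $D$\textup;\\
\textup{iii)} $e_j(w)=c\,\phi_j(w)^2$ for $w\in\Sigma_N$, and $e_j(1)\geq21c$.\\
These properties persist if $c$ and all $e_j$ are multiplied by the same positive integer.
\end{theorem}

\begin{proof}
Choose $(f_j)$ as in Lemma~\ref{lem:interpolation}.

\textsc{Step 1.} We construct a monic polynomial $q\in B_N[t]$ such that $q(0)\in1+\fa$ and $q(-\bar f_j)=0$ for all $j$.

Fix $j$ and put $x=-\bar f_j$. We claim that $x$ and $\fa$ generate the unit ideal of the subalgebra $B_N[x]\subset R_N$. Otherwise they lie in a maximal ideal of $B_N[x]$. Since $R_N$ is integral over $B_N[x]$, they then lie in a maximal ideal of $R_N$, and so vanish on some semisimple class. By \eqref{eq:zeros} this class belongs to $\Sigma_N$, where $|x|=1$. This proves the claim.

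Thus $1=xp(x)+a(x)$ for some $p\in B_N[t]$ and $a\in\fa[t]$. The polynomial $p_1=1-tp-a$ vanishes at $x$ and has constant term in $1+\fa$. By Lemma~\ref{lem:finite}~i), there is also a monic $p_0\in B_N[t]$ vanishing at $x$. Put $q_j=t^Lp_0+p_1$ with $L>\deg p_1$, and let $q=\prod_jq_j$.

\textsc{Step 2.} Since $t+\bar f_j$ divides $q$ in $R_N[t]$, there is a unique $r_j\in R_N[t]$ with
\begin{equation}\label{eq:r}
r_j(t)\,(t+\bar f_j)=q(t)\,(t+f_j).
\end{equation}
It is monic of degree $m=\deg q\geq1$. Let the bar and the maps $d^*$ act on polynomials coefficientwise. We have $\bar q=q$. Multiplying \eqref{eq:r} by its conjugate and cancelling the monic linear factors, we get
\begin{equation}\label{eq:norm}
r_j\bar r_j=q^2.
\end{equation}
Let $(j,d;j',d')\in D$. Then $d^*f_j=d'^*f_{j'}$, hence also $d^*\bar f_j=d'^*\bar f_{j'}$, and $d^*q=d'^*q$ by Lemma~\ref{lem:finite}~ii). So \eqref{eq:r} gives
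\begin{equation}\label{eq:rel}
d^*r_j=d'^*r_{j'}.
\end{equation}
Finally, put $t=0$ in \eqref{eq:r} and evaluate at $w\in\Sigma_N$. Since $q(0)(w)=1$ and $\bar f_j(w)=\phi_j(w)^{-1}$, we obtain
\begin{equation}\label{eq:val}
r_j(0)(w)=\phi_j(w)^2.
\end{equation}

\textsc{Step 3.} Write $r_j=t^m+\sum_{i<m}b_{ji}t^i$. By Lemma~\ref{lem:P}, there is a character $P\in\fa$ which contains the trivial character and every irreducible character occurring in some $b_{ji}$. For $i<m$, an irreducible character occurring in $b_{ji}P^i$ occurs in $P^{i+1}$, and therefore in $P^m$. Consequently, for a large integer $s$, each element
\[
r_j(sP)=s^mP^m+\sum\nolimits_{i<m}s^ib_{ji}P^i
\]
is a nonnegative rational combination of irreducible characters, and its value at $1$ is at least $21$. Let $c$ be a common denominator of all the multiplicities, and put $e_j=c\,r_j(sP)$.

Since $\bar P=P$, equation \eqref{eq:norm} gives $e_j\bar e_j=c^2q(sP)^2$, which proves i). Since $P\in B_N$, we have $d^*P=d'^*P$ for every constraint, so ii) follows from \eqref{eq:rel}. Since $P$ vanishes on $\Sigma_N$, iii) follows from \eqref{eq:val}. By iii), $e_j$ is not constant. The last assertion is clear.
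\end{proof}

\section{Chains indexed by finite linear orders}

We next apply Theorem~\ref{thm:homometric} repeatedly, so as to attach an embedding of projective linear groups to each embedding of finite linear orders. We begin with a combinatorial model for the conjugacy classes which are to survive in the limit.

For a linear order $I$, let $I^{\pm}$ consist of the symbol $0$ and the symbols $+a$, $-a$ for $a\in I$. The group $\{\pm1\}$ acts on $I^{\pm}$ by changing signs and fixes $0$. Let $X_3(I)$ and $X_7(I)$ be two disjoint copies of $I^{\pm}$. Let $X_{21}(I)$ be the set of all triples
\[
(x,y,\varepsilon)\in X_3(I)\times X_7(I)\times\{0,1\}
\]
subject to one condition: if $\varepsilon=1$, then $x=\pm a$ and $y=\pm b$ for some $a\leq b$ in $I$, the two signs being independent. Put $X(I)=X_3(I)\sqcup X_7(I)\sqcup X_{21}(I)$. We say that the elements of $X_m(I)$ have \emph{order} $m$.

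For $\tau\in X_m(I)$ and an integer $k$ not divisible by $m$, define the \emph{power} $\tau^k$ as follows. If $m=3$ or $m=7$, then $\tau^k=\left(\frac km\right)\tau$, where $\left(\frac km\right)$ is the Legendre symbol. If $\tau=(x,y,\varepsilon)$, then
\[
\tau^k=\begin{cases}
(x^k,y^k,\varepsilon)&\text{if $k$ is prime to $21$},\\
x^k&\text{if $7$ divides $k$},\\
y^k&\text{if $3$ divides $k$}.
\end{cases}
\]
In particular, $\tau^7=x$ and $\tau^{15}=y$. In all cases $\tau^k$ depends only on $k$ modulo $m$ and has order $m/\gcd(m,k)$, and $(\tau^k)^l=\tau^{kl}$ whenever $m\nmid kl$.

The sets $\Sigma_N$ also carry orders and powers. A \emph{morphism} between sets of either kind is a map preserving both. An order embedding $\alpha\colon I\to I'$ induces an injective morphism $X(\alpha)\colon X(I)\to X(I')$, and this is compatible with composition.

\begin{lemma}\label{lem:retraction}
For each injective morphism $\iota\colon X(I)\to\Sigma_N$ there is a morphism $\rho\colon\Sigma_N\to X(I)$ with $\rho\iota=\mathrm{id}$.
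\end{lemma}

\begin{proof}
On the image of $\iota$ put $\rho=\iota^{-1}$. Let $w$ be a class of order $m$ outside the image. If $m=3$ or $m=7$, put $\rho(w)=0\in X_m(I)$. If $m=21$, put $\rho(w)=(\rho(w^7),\rho(w^{15}),0)$.

We must check that $\rho(w^k)=\rho(w)^k$ for $w$ outside the image. If $k$ is prime to $m$, then $w^k$ is also outside the image, since $w$ is a power of $w^k$. This gives the equality for $m=3,7$, and then for $m=21$. In the remaining cases $m=21$, and we use that $w^k=(w^7)^k$ when $7\mid k$, and $w^k=(w^{15})^k$ when $3\mid k$.
\end{proof}

For $n\geq0$ let $[n]=\{1<\ldots<n\}$, and write $X[n]=X([n])$. For $1\leq i\leq n+1$, let $\delta_i\colon[n]\to[n+1]$ be the order embedding which omits $i$. Identify $[n]^{\pm}$ with the set of integers from $-n$ to $n$. The numbers
\[
\omega=\frac{1+4\sqrt{-3}}7,\qquad\eta=\frac{3+\sqrt{-7}}4
\]
belong to $K$ and have absolute value $1$. They are not algebraic integers, so they are not roots of unity. Define $\Phi\colon X[n]\to K$ by
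\[
\Phi(x)=\omega^x\ \text{ on }X_3,\qquad\Phi(y)=\eta^y\ \text{ on }X_7,\qquad\Phi(x,y,\varepsilon)=\omega^{\varepsilon x}\ \text{ on }X_{21}.
\]
Since $\sigma_k\sqrt{-p}=\bigl(\frac kp\bigr)\sqrt{-p}$ for $p=3,7$, we have
\begin{equation}\label{eq:Phi}
\Phi(\tau^k)=\sigma_k\Phi(\tau)\qquad\text{for $k$ prime to $21$}.
\end{equation}

\begin{proposition}\label{prop:tower}
There exist integers $2=N_0<N_1<\ldots$, nontrivial characters $d_{n,i}$ of $\PGL_{N_n}$ of degree $N_{n+1}$, $1\leq i\leq n+1$, and morphisms
\[
\rho_n\colon\Sigma_{N_n}\to X[n],\qquad\iota_{n+1}\colon X[n+1]\to\Sigma_{N_{n+1}}\qquad(n\geq0)
\]
with the following properties.\\
\textup{i)} The product $d_{n,i}\bar d_{n,i}$ lies in $B_{N_n}$ and does not depend on $i$.\\
\textup{ii)} If $n\geq1$ and $\delta_j\delta_i=\delta_{j'}\delta_{i'}$ as maps $[n-1]\to[n+1]$, then $d_{n-1,i}^*d_{n,j}=d_{n-1,i'}^*d_{n,j'}$.\\
\textup{iii)} One has $\rho_{n+1}\iota_{n+1}=\mathrm{id}$, and $(d_{n,i})_*=\iota_{n+1}\circ X(\delta_i)\circ\rho_n$ on $\Sigma_{N_n}$.
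\end{proposition}

\begin{proof}
The set $X[0]$ has exactly one element of each order, so there is a unique morphism $\rho_0$. Suppose that $N_n$, $\rho_n$ and all earlier data have been constructed.

Let $J=\{1,\ldots,n+1\}$. Let $D$ consist of the quadruples $(j,d_{n-1,i};j',d_{n-1,i'})$ with $\delta_j\delta_i=\delta_{j'}\delta_{i'}$; for $n=0$ it is empty. These are constraints, by property i) at level $n-1$. Put
\[
\phi_j=\Phi\circ X(\delta_j)\circ\rho_n.
\]
These functions have absolute value $1$, and they are equivariant by \eqref{eq:Phi}. Property iii) at level $n-1$ gives
\[
\phi_j\circ(d_{n-1,i})_*=\Phi\circ X(\delta_j\delta_i)\circ\rho_{n-1},
\]
so the family $(\phi_j)$ satisfies $D$. Take $c$ and $e_j$ from Theorem~\ref{thm:homometric}, and let $N'$ be the common degree of the $e_j$.

For $\tau\in X[n+1]$ of order $m$, consider the function $\chi_\tau$ on $\Z/m\Z$ given by
\[
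\chi_\tau(0)=N',\qquad\chi_\tau(k)=c\,\Phi(\tau^k)^2\quad\text{for }k\neq0.
\]
Its Fourier coefficients $\frac1m\sum_k\chi_\tau(k)\zeta^{-k}$, where $\zeta^m=1$, are Galois invariant by \eqref{eq:Phi}, hence rational. They are positive because $N'\geq21c$. After multiplying $c$ and all $e_j$, and thus $N'$, by a suitable positive integer, we may assume that they are integers for all $\tau$. We now put $d_{n,j}=e_j$ and $N_{n+1}=N'$. Properties i) and ii) hold by Theorem~\ref{thm:homometric}. Also $N_{n+1}>N_n$, since $\PGL_N$ has no nontrivial representation of dimension at most $N$.

For each $\tau$ there is a matrix $g_\tau\in\GL_{N'}$, unique up to conjugation, with $g_\tau^m=1$ and $\tr g_\tau^k=\chi_\tau(k)$ for all $k$. Let $\iota_{n+1}(\tau)$ be its class in $\PGL_{N'}$. If $m\nmid k$, then $|\tr g_\tau^k|=c<N'$, so $g_\tau^k$ is not scalar. Hence $\iota_{n+1}(\tau)$ has order $m$. Comparing traces shows that $g_\tau^k$ is conjugate to $g_{\tau^k}$. Thus $\iota_{n+1}$ is a morphism.

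Suppose that $\iota_{n+1}(\tau)=\iota_{n+1}(\tau')$. Then $\tau$ and $\tau'$ have the same order $m$, and $g_{\tau'}$ is conjugate to $\lambda g_\tau$ for a scalar $\lambda$ with $\lambda^{21}=1$. It follows that $\Phi(\tau^k)^{42}=\Phi(\tau'^k)^{42}$ whenever $m\nmid k$. As $\omega$ and $\eta$ are not roots of unity, this gives $\tau=\tau'$ for $m=3,7$. For $\tau=(x,y,\varepsilon)$ and $\tau'=(x',y',\varepsilon')$, the values $k=7,15,1$ give $x=x'$, $y=y'$ and $\varepsilon x=\varepsilon'x$. If $x=0$, then $\varepsilon=\varepsilon'=0$ by the definition of $X_{21}$. So $\tau=\tau'$ in all cases, and Lemma~\ref{lem:retraction} provides $\rho_{n+1}$.

Finally, let $w\in\Sigma_{N_n}$ and $\tau=X(\delta_j)\rho_n(w)$. By Theorem~\ref{thm:homometric}~iii), $e_j(w^k)=\chi_\tau(k)$ for all $k$. So the representation with character $e_j$ sends $w$ to the class of $g_\tau$. This completes the proof of iii).
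\end{proof}

We fix these data for the rest of the paper.

\begin{corollary}\label{cor:functor}
To each order embedding $\alpha\colon[n]\to[m]$, $n<m$, one can assign a nontrivial character $d_\alpha$ of $\PGL_{N_n}$ of degree $N_m$ so that\\
\textup{i)} $d_{\beta\alpha}=d_\alpha^*d_\beta$\textup;\\
\textup{ii)} $(d_\alpha)_*=\iota_m\circ X(\alpha)\circ\rho_n$ on $\Sigma_{N_n}$\textup;\\
\textup{iii)} $d_\alpha\bar d_\alpha$ depends only on $n$ and $m$.
\end{corollary}

\begin{proof}
Write $\alpha=\delta_{i_{m-1}}\cdots\delta_{i_n}$ and put $d_\alpha=d_{n,i_n}^*\cdots d_{m-2,i_{m-2}}^*d_{m-1,i_{m-1}}$. The factorizations of $\alpha$ correspond to the orders in which one can insert the points of $[m]$ missed by $\alpha$. Any two such orders are connected by transpositions of consecutive insertions. Such a transposition replaces a product $\delta_j\delta_i$ by an equal product $\delta_{j'}\delta_{i'}$, and by Proposition~\ref{prop:tower}~ii) it does not change $d_\alpha$. So $d_\alpha$ is well defined and i) holds. Statement ii) follows from Proposition~\ref{prop:tower}~iii).

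By Proposition~\ref{prop:tower}~i), the map $d_{l,i}^*$ sends $B_{N_{l+1}}$ into $B_{N_l}$, and its restriction to $B_{N_{l+1}}$ does not depend on $i$. Since $d_\alpha\bar d_\alpha=d_\alpha^*u_{N_m}$, this proves iii).
\end{proof}

\section{Isomorphisms and embeddings of the limits}

It remains to pass to the limit. We first compute the conjugacy classes of the resulting ind-groups, and then deduce the statements made in the introduction.

Let $I$ be a countably infinite linear order, and let $E_1\subsetneq E_2\subsetneq\ldots$ be an exhaustion of $I$ by nonempty finite subsets. Each $E_k$ is isomorphic to $[\,|E_k|\,]$ in a unique way. Hence each inclusion $E_k\subset E_l$ defines an order embedding $\alpha$ and a character $d_\alpha$. Taking $l=k+1$, we obtain the \emph{chain of the exhaustion}. By Corollary~\ref{cor:functor}~i), the chain of a subsequence of $(E_k)$ has the same code as the corresponding subchain.

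For $I\in\LO$ we use the exhaustion by the sets $I_n=\{1,\ldots,n\}$, with the order induced from $I$. We denote the limits of its chain by
\[
\g(I)=\varinjlim\fsl_{N_n}(\C),\qquad G(I)=\varinjlim\PGL_{N_n}(\C).
\]

\begin{proposition}\label{prop:classes}
There is a bijection, preserving orders and powers, between $X(I)$ and the set of conjugacy classes of elements of order $3$, $7$ or $21$ in $G(I)$.
\end{proposition}

\begin{proof}
Two elements are conjugate in $G(I)$ if and only if they are conjugate in some $\PGL_{N_n}$. So the set in question is $\varinjlim\Sigma_{N_n}$. Identify $X[n]$ with $X(I_n)\subset X(I)$. By Corollary~\ref{cor:functor}~ii) and the equality $\rho_{n+1}\iota_{n+1}=\mathrm{id}$, the maps $\rho_n$ are compatible, and they define a map $\varinjlim\Sigma_{N_n}\to X(I)$ preserving orders and powers. It is surjective because each $\rho_n$ is. It is injective because, again by Corollary~\ref{cor:functor}~ii), two classes with the same image under $\rho_n$ merge in $\Sigma_{N_{n+1}}$.
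\end{proof}

\begin{theorem}\label{thm:main}
For $I,I'\in\LO$ the following conditions are equivalent\textup:\\
\textup{i)} the linear orders $I$ and $I'$ are isomorphic\textup;\\
\textup{ii)} the Lie algebras $\g(I)$ and $\g(I')$ are isomorphic\textup;\\
\textup{iii)} the abstract groups $G(I)$ and $G(I')$ are isomorphic.
\end{theorem}

\begin{proof}
Assume i), and identify $I'$ with $I$ by an isomorphism. We then have two exhaustions of the same linear order. Choose a third exhaustion whose odd terms belong to the first and whose even terms belong to the second. Its chain satisfies the condition of Lemma~\ref{lem:chains}~ii), so ii) holds. By Lemma~\ref{lem:group}, ii) implies iii).

To see that iii) implies i), we recover $I$ from the group $G(I)$. For $p=3,7$, let $Y_p$ be the set of unordered pairs $\{x,x^{-1}\}$, where $x$ is a conjugacy class of elements of order $p$ with $x\neq x^{-1}$. Since $\bigl(\frac{-1}p\bigr)=-1$ for both primes, Proposition~\ref{prop:classes} identifies $Y_p$ with the set of pairs $\{+a,-a\}$, that is, with $I$.

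Join $\{x,x^{-1}\}\in Y_3$ to $\{y,y^{-1}\}\in Y_7$ if there are two distinct classes $w$ of order $21$ with $w^7=x$ and $w^{15}=y$. These classes correspond to the triples $(x,y,\varepsilon)\in X_{21}(I)$. So the condition does not depend on the choice of $x$ and $y$ within their pairs, and $a\in Y_3$ is joined to $b\in Y_7$ exactly when $a\leq b$. Therefore $a\leq a'$ in $I$ if and only if every element of $Y_7$ joined to $a'\in Y_3$ is also joined to $a\in Y_3$. This defines, in terms of the abstract group alone, an order on $Y_3$ isomorphic to $I$.
\end{proof}

\begin{corollary}\label{cor:complete}
Isomorphism of complex locally simple Lie algebras is Borel complete. In particular, it is not a Borel subset of $\cL\times\cL$. The same holds for limits of special linear Lie algebras.
\end{corollary}

\begin{proof}
The $n$th term of the code of $\g(I)$ depends only on the order of $I_{n+1}$. So we have a continuous map $\LO\to\cL$, and it is a reduction by Theorem~\ref{thm:main}. Apply Theorem~\ref{thm:FS} and Proposition~\ref{prop:upper}.
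\end{proof}

The full complexity is already present in a family of algebras which are very much alike.

\begin{corollary}
There is a continuous reduction of isomorphism on $\LO$ to isomorphism on $\cL$ such that\\
\textup{i)} all the resulting chains have the same terms $\g_n$, and the same $\g_n$-modules $\g_m$, $n<m$, up to isomorphism\textup;\\
\textup{ii)} any two of the resulting limits embed into each other.
\end{corollary}

\begin{proof}
In the chain of $\g(I)$, the $\g_n$-module $\g_m$ has character $d_\alpha\bar d_\alpha-1$ for some $\alpha\colon[n]\to[m]$. By Corollary~\ref{cor:functor}~iii), it does not depend on $I$.

Next, an order embedding $I\to I'$ yields an embedding $\g(I)\to\g(I')$. Indeed, choose increasing integers $m_n>n$ such that $I_n$ is mapped into $I'_{m_n}$. The corresponding characters give embeddings $\fsl_{N_n}\to\fsl_{N_{m_n}}$. By Corollary~\ref{cor:functor}~i), these commute with the two chains up to conjugation. Conjugating them one after another, we make them commute exactly.

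Now let $I^{\sharp}$ be obtained from $I$ by replacing each point by a copy of the ordered sum $\Q+[2]+\Q$, with a fixed enumeration of the underlying set. The pairs of adjacent points of $I^{\sharp}$ form a linear order isomorphic to $I$, so $I\mapsto\g(I^{\sharp})$ is again a continuous reduction. Since $I^{\sharp}$ contains $\Q$, every countable linear order embeds into it. This gives ii).
\end{proof}

Finally, we turn to real forms and other ground fields. We may realize each $d_\alpha$ by a representation which is unitary on $\PU(N_n)$, and obtain the compact real form $\mathfrak k(I)=\varinjlim\mathfrak{su}(N_n)$ of $\g(I)$. We may instead realize each $d_\alpha$ over $\Q$, and obtain the limit $\g_F(I)=\varinjlim\fsl_{N_n}(F)$ of split algebras over any field $F$ of characteristic $0$.

\begin{corollary}
Each of the conditions $\mathfrak k(I)\cong\mathfrak k(I')$ and $\g_F(I)\cong\g_F(I')$ is equivalent to $I\cong I'$.
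\end{corollary}

\begin{proof}
Unitary representations with the same character are unitarily equivalent, and representations over $\Q$ with the same character are equivalent over $\Q$. So, for the chains used in Theorem~\ref{thm:main}, the automorphisms $h_n$ in Lemma~\ref{lem:chains} can be taken to be conjugations by unitary, respectively rational, matrices. Hence $I\cong I'$ implies both conditions.

Conversely, an isomorphism $\mathfrak k(I)\to\mathfrak k(I')$ can be complexified. An isomorphism $\g_F(I)\to\g_F(I')$ is defined over a countable subfield of $F$, and this subfield embeds into $\C$. In both cases $\g(I)\cong\g(I')$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AtiyahMacdonald} M.F. Atiyah, I.G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BahturinStrade} Yu.A. Bahturin, H. Strade, Locally finite-dimensional simple Lie algebras, Russian Acad. Sci. Sb. Math. \textbf{81} (1995), 137--161.

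\bibitem{Baranov} A.A. Baranov, Finitary simple Lie algebras, J. Algebra \textbf{219} (1999), 299--329.

\bibitem{BaranovZhilinskii} A.A. Baranov, A.G. Zhilinskii, Diagonal direct limits of simple Lie algebras, Comm. Algebra \textbf{27} (1999), 2749--2766.

\bibitem{Bratteli} O. Bratteli, Inductive limits of finite dimensional $C^*$-algebras, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{CamerloGao} R. Camerlo, S. Gao, The completeness of the isomorphism relation for countable Boolean algebras, Trans. Amer. Math. Soc. \textbf{353} (2001), 491--518.

\bibitem{Dixmier} J. Dixmier, On some $C^*$-algebras considered by Glimm, J. Funct. Anal. \textbf{1} (1967), 182--203.

\bibitem{Elliott} G.A. Elliott, On the classification of inductive limits of sequences of semisimple finite-dimensional algebras, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{FriedmanStanley} H. Friedman, L. Stanley, A Borel reducibility theory for classes of countable structures, J. Symbolic Logic \textbf{54} (1989), 894--914.

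\bibitem{Gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{Glimm} J. Glimm, On a certain class of operator algebras, Trans. Amer. Math. Soc. \textbf{95} (1960), 318--340.

\bibitem{Kollar} J. Koll\'ar, Quotients by finite equivalence relations, in: \emph{Current Developments in Algebraic Geometry}, MSRI Publ. \textbf{59}, Cambridge Univ. Press, 2012, 227--256.

\bibitem{Markouski} S. Markouski, Locally simple subalgebras of diagonal Lie algebras, arXiv:1002.1684.

\bibitem{NeebStumme} K.-H. Neeb, N. Stumme, The classification of locally finite split simple Lie algebras, J. Reine Angew. Math. \textbf{533} (2001), 25--53.

\bibitem{NijenhuisRichardson} A. Nijenhuis, R.W. Richardson, Deformations of homomorphisms of Lie groups and Lie algebras, Bull. Amer. Math. Soc. \textbf{73} (1967), 175--179.

\bibitem{PenkovPetukhov} I. Penkov, A. Petukhov, On ideals in the enveloping algebra of a locally simple Lie algebra, Int. Math. Res. Not. \textbf{2015}, no.~13, 5196--5228; arXiv:1210.0466.

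\bibitem{RosenblattSeymour} J. Rosenblatt, P.D. Seymour, The structure of homometric sets, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 343--350.

\end{thebibliography}

\end{document}
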